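# Formality of the little squares operad by shrinking the squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the rational chain operad of little squares is formal. We replace configurations by families in which the squares shrink rapidly as a parameter $t$ tends to infinity. Integration of logarithmic forms then commutes with operadic composition, up to rapidly decreasing functions of $t$. Dividing these functions out gives formality over a field containing $\mathbb C$, and linear algebra gives it over $\mathbb Q$. The proof uses no associators, graph complexes, compactifications, Hodge theory or logarithmic geometry.

## 1. Introduction

Let $e_2$ be the Gerstenhaber operad, graded homologically.

**Theorem (Tamarkin [T]).** *For every operad of small squares $X$, the operad $C_*(X;\mathbb Q)$ of singular chains is connected to $e_2$ by a chain of quasi-isomorphisms of dg operads over $\mathbb Q$.*

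### Previous proofs

- Tamarkin [T] uses parenthesized braids and Drinfeld's theorem [Dr] that a rational associator exists.
- Kontsevich [K], with details by Lambrechts and Volić [LV], treats all dimensions over $\mathbb R$. The proof uses graph complexes and fibre integration on compactified configuration spaces. Descent to $\mathbb Q$ is due to Guillén Santos, Navarro, Pascual and Roig [GNPR].
- Petersen [P] gives the shortest argument I know. It quotes the surjectivity of $GT(\mathbb Q)\to\mathbb Q^\times$, which Drinfeld deduces from the existence of a rational associator. Other proofs by weights appear in [CH] and [DH].
- Vaintrob [V] and Dupont, Panzer and Pym [DPP] give the most direct proofs I know. They follow Beilinson's proposal to use the forms $d\log(z_p-z_q)$. To make these forms compatible with composition, they construct operads of logarithmic schemes over moduli spaces of stable curves. They then apply a monoidal Betti–de Rham comparison for such schemes.

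### What is new

The theorem is not new. The contribution is a proof that carries out Beilinson's proposal by calculus on the ordinary spaces of little squares. Its new ingredient is the operad $P$ of shrinking families. With $D$ the classical little squares operad, it gives explicit quasi-isomorphisms

$$
C_*(D;K)\ \xleftarrow{\ t=0\ }\ C_*(P;K)\ \xrightarrow{\ \int\ }\ A^\vee\ \longleftarrow\ B^\vee . \tag{1}
$$

Here $K\supset\mathbb C$ is a field, $B$ is Arnold's algebra with zero differential, and $A$ is $B$ with the logarithms of the sizes of the squares adjoined.

Every integral in the proof is that of a smooth form over a compact simplex or a product of two simplices. Drinfeld's theorem, or the logarithmic geometry, is replaced by one estimate: if $v$ decreases rapidly, so does $\log(1+v)$. The passage to $\mathbb Q$ is proved in full, although it gives no explicit rational formula.

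Several ideas are borrowed. Letting scales separate goes back to Drinfeld's asymptotic zones [Dr]. Adjoining the logarithms of the sizes parallels Vaintrob's passage from framed to unframed disks [V]. The coefficient ring is a version of Colombeau's generalized numbers [Col]. The descent statement is [GNPR, Theorem 6.2.1]. Our proof of it is Sullivan's weight argument [S, §12] with a derivation in place of an automorphism; compare the Euler derivations of [Man].

## 2. Conventions and classical facts

Operads are indexed by nonempty finite sets, so that, as in [T], there is no arity zero. For $i\in I$, put $I\circ_iJ=(I\setminus\{i\})\sqcup J$. In formulas about composition, $a,a'$ lie in $J$ and $j,j'$ lie in $I\setminus\{i\}$. Chain operads are formed with the Eilenberg–Zilber shuffle map.

Let $S=[-1,1]^2\subset\mathbb C$. A point of $D(I)$ is a family $(z_p,r_p)_{p\in I}$, with $r_p>0$, such that the squares $z_p+r_pS$ lie in $S$ and have disjoint interiors. The composite $(Z,R)=(z,r)\circ_i(w,s)$ is

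$$
Z_j=z_j,\qquad R_j=r_j,\qquad Z_a=z_i+r_iw_a,\qquad R_a=r_is_a. \tag{2}
$$

An *operad of small squares* in the sense of [T] is the quotient by the pure braid groups of a braided operad whose spaces are contractible with free braid group actions. By Fiedorowicz's comparison ([Fi]; see also [Fr, Chapter 5]), all such operads are weakly equivalent to $D$: two braided operads of this kind are compared through their product. It therefore suffices to treat $D$.

Let $D^\infty(I)$ be the simplicial set of smooth simplices in $D(I)$. Forgetting the sizes maps $D(I)$ to the configuration space of the open square. This map has convex fibres. It also has a smooth section, obtained by taking all $r_p$ equal to a sufficiently small smooth positive function of $z$. Hence it is a homotopy equivalence, through smooth homotopies. Since the configuration space is a manifold, $C_*(D^\infty)\to C_*(D)$ is a quasi-isomorphism of operads.

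Let $B(I)$ be the graded commutative $\mathbb Q$-algebra generated by elements $\omega_{pq}=\omega_{qp}$ of degree one, for $p\ne q$ in $I$, subject to Arnold's relations

$$
(\omega_{pq}-\omega_{qm})(\omega_{qm}-\omega_{mp})=0\qquad(p,q,m\text{ distinct}). \tag{3}
$$

We use three classical theorems.

**Arnold's theorem [A].** The assignment $\omega_{pq}\mapsto d\log(z_p-z_q)$ defines a quasi-isomorphism of dg algebras from $B(I)\otimes\mathbb C$, with zero differential, to the complex de Rham algebra of the configuration space of $I$ points in $\mathbb C$. Consequently, by de Rham's theorem, integration is a quasi-isomorphism of complexes

$$
C_*(D^\infty(I);\mathbb C)\longrightarrow \operatorname{Hom}_{\mathbb Q}(B(I),\mathbb C). \tag{4}
$$

**Cohen's theorem [Coh].** The operad $H_*(D;\mathbb Q)$ is isomorphic to $e_2$.

**Markl's theorem** ([Mar, Theorem 3.1]; [MSS, §II.3.10]). Let $O$ be a dg operad over a field $k$ of characteristic zero, with $H(O)(1)=k$. There is a quasi-isomorphism $M\to O$, where $M$ is free as a graded operad on generators of arity at least two, and the differential of each generator is decomposable. This *minimal model* is unique up to isomorphism.

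## 3. Shrinking families

For a smooth function $f:\Delta^k\times[0,\infty)\to\mathbb C$, put

$$
\|f\|_t=\max_{x\in\Delta^k}\bigl(|f(x,t)|+|df(x,t)|\bigr),
$$

where $df$ includes the derivative in $t$. Call $f$ *moderate* if $\|f\|_t=O(t^N)$ for some $N$, and *negligible* if $\|f\|_t=O(t^{-N})$ for every $N$, as $t\to\infty$. Moderate functions form a ring, in which negligible functions form an ideal.

If $v$ is negligible and $1+v$ never vanishes, then $1/(1+v)$ is moderate and $1+v$ has a negligible logarithm. Indeed, $|v|<1/2$ for large $t$, and we take the branch that is principal there. Logarithms exist globally because the domain is convex.

**Definition.** A $k$-simplex of $P(I)$ is a smooth map

$$
\sigma=(z,r):\Delta^k\times[0,\infty)\to D(I)
$$

such that, for all $p\in I$ and all $q\ne p$:

- **(P1)** $z_p$, $\log r_p$ and $\log(z_p-z_q)$ are moderate;
- **(P2)** $r_p/(z_p-z_q)$ is negligible.

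These conditions are preserved by affine maps of simplices, so $P(I)$ is a simplicial set. The function $r_p$ is also moderate, because $r_p\le1$ and $dr_p=r_p\,d\log r_p$.

**Lemma 1.** *Pointwise composition makes $P$ an operad. Moreover, in the notation of (2), $\log(Z_a-Z_j)-\log(z_i-z_j)$ is negligible for a suitable choice of branches.*

*Proof.* We have

$$
Z_a-Z_{a'}=r_i(w_a-w_{a'}),\qquad Z_a-Z_j=(z_i-z_j)(1+v),\qquad v=w_a\frac{r_i}{z_i-z_j}. \tag{5}
$$

The function $v$ is negligible, and $1+v\neq0$ because $Z_a\ne Z_j$. This proves the second assertion. Condition (P1) for the composite follows from (2) and (5). Condition (P2) follows from

$$
\frac{R_a}{Z_a-Z_{a'}}=\frac{s_a}{w_a-w_{a'}},\qquad
\frac{R_a}{Z_a-Z_j}=\frac{r_i}{z_i-z_j}\,\frac{s_a}{1+v},\qquad
\frac{R_j}{Z_j-Z_a}=\frac{r_j}{z_j-z_i}\,\frac1{1+v},
$$

the ratios for pairs $j,j'$ being unchanged. The identity is the constant family $(0,1)$. ∎

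**Lemma 2.** *Evaluation at $t=0$ is a map of operads $\mathrm{ev}:P\to D^\infty$ and a homotopy equivalence in each arity. A homotopy inverse is*

$$
\iota(z,r)(x,t)=\bigl(z(x),\,e^{-t}r(x)\bigr).
$$

*Proof.* Clearly $\mathrm{ev}$ is a map of operads, $\iota$ lands in $P(I)$, and $\mathrm{ev}\circ\iota=\mathrm{id}$.

Regard a $k$-simplex of $\Delta[1]$ as an affine map $u:\Delta^k\to[0,1]$. Write $f^u(x,t)=f(x,u(x)t)$. For $\sigma=(z,r)\in P(I)_k$, set

$$
h(\sigma,u)=\bigl(z^u,\ e^{-(1-u)t}\,r^u\bigr).
$$

This takes values in $D(I)$, since shrinking squares about their centres keeps them disjoint and inside $S$. The formula commutes with faces and degeneracies. It gives $\sigma$ for $u\equiv1$ and $\iota(\mathrm{ev}\,\sigma)$ for $u\equiv0$. It remains to check (P1) and (P2).

By the chain rule, at the point $(x,t)$,

$$
|f^u|+|df^u|\le C(1+t)\,\|f\|_{u(x)t}.
$$

So $f^u$ is moderate whenever $f$ is. As $(1-u)t$ is moderate, (P1) holds.

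The ratio $f=r_p/(z_p-z_q)$ is replaced by $g=e^{-(1-u)t}f^u$, and

$$
|g|+|dg|\le C'(1+t)\,e^{-(1-u(x))t}\,\|f\|_{u(x)t}.
$$

Where $u(x)\ge\frac12$, the last factor is uniformly $O(t^{-N})$ for every $N$. Where $u(x)\le\frac12$, the last factor is bounded and the exponential is at most $e^{-t/2}$. Thus $g$ is negligible. ∎

## 4. The cooperad of logarithmic forms

Define a commutative dg algebra

$$
A(I)=B(I)\otimes\mathbb Q[\rho_p,d\rho_p: p\in I],\qquad \deg\rho_p=0.
$$

The variable $\rho_p$ stands for $\log r_p$. By the polynomial Poincaré lemma, the inclusion $B(I)\to A(I)$ is a quasi-isomorphism. So is the projection $A(I)\to B(I)$ that kills all $\rho_p$ and $d\rho_p$.

We copy (2) and (5), omitting the factor $1+v$. That is, we define dg algebra maps $\delta_i:A(I\circ_iJ)\to A(I)\otimes A(J)$ by

$$
\begin{gathered}
\rho_j\mapsto\rho_j\otimes1,\qquad \rho_a\mapsto\rho_i\otimes1+1\otimes\rho_a,\\
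\omega_{jj'}\mapsto\omega_{jj'}\otimes1,\qquad
\omega_{aj}\mapsto\omega_{ij}\otimes1,\qquad
\omega_{aa'}\mapsto d\rho_i\otimes1+1\otimes\omega_{aa'}.
\end{gathered} \tag{6}
$$

These formulas respect (3):

- If all three indices lie in $J$, the terms $d\rho_i$ cancel, leaving a relation of $B(J)$.
- If exactly two lie in $J$, two of the three $\omega$'s have the same image, so the product vanishes.
- Otherwise we obtain a relation of $B(I)$.

The maps $\delta_i$ commute with relabelling. To check coassociativity, iterate them along a rooted tree, labelling the inputs of each vertex by its incoming edges. Then $\rho_p$ goes to the sum of the $\rho_e$ along the path from the leaf $p$ to the root vertex. Suppose that the paths from $p$ and $q$ first meet at a vertex, which they enter by edges $e'$ and $e''$. Then $\omega_{pq}$ goes to $\omega_{e'e''}$ plus the sum of the $d\rho_e$ along the path from that vertex to the root vertex. Neither expression depends on the order of iteration.

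Thus $A$ is a dg cooperad, with counit given by $\rho=d\rho=0$ in arity one. By (6), the projection $A\to B$ makes $B$ a quotient cooperad.

For a field $K\supset\mathbb Q$, put $A^\vee(I)_k=\operatorname{Hom}_{\mathbb Q}(A(I)^k,K)$. This is a dg operad with

$$
\partial\varphi=\varphi\circ d,\qquad \varphi\circ_i\psi=(\varphi\otimes\psi)\circ\delta_i,
$$

where $(\varphi\otimes\psi)(\alpha\otimes\beta)=\varphi(\alpha)\psi(\beta)$. Define $B^\vee$ in the same way. The projection dualizes to a quasi-isomorphism of operads $B^\vee\to A^\vee$, whose source has zero differential.

## 5. Integration

Consider the commutative $\mathbb C$-algebra

$$
\frac{\{g:[0,\infty)\to\mathbb C\ :\ g(t)=O(t^N)\text{ for some }N\}}
{\{g\ :\ g(t)=O(t^{-N})\text{ for every }N\}}.
$$

It is nonzero, since the constant function $1$ does not decay. Let $K$ be its quotient by any maximal ideal. This is a field containing $\mathbb C$. Write $[g]\in K$ for the class of $g$.

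For $\sigma=(z,r)\in P(I)_k$ and fixed $t$, let $\sigma_t^*$ be the dg algebra map from $A(I)$ to the complex differential forms on $\Delta^k$ given by

$$
\rho_p\mapsto\log r_p(\cdot,t),\qquad \omega_{pq}\mapsto d\log(z_p-z_q)(\cdot,t).
$$

By (P1), the coefficients of each $\sigma_t^*\alpha$ grow at most polynomially in $t$, uniformly on $\Delta^k$. We can therefore define a $K$-linear map

$$
\Phi:C_*(P(I);K)\to A^\vee(I),\qquad
\Phi(\sigma)(\alpha)=\Bigl[\,t\mapsto\int_{\Delta^k}\sigma_t^*\alpha\,\Bigr]\quad(\alpha\in A(I)^k).
$$

**Proposition 3.** *The map $\Phi$ is a quasi-isomorphism of dg operads.*

*Proof.* It is a chain map by Stokes' theorem. It commutes with relabelling and preserves the identity.

*Composition.* Let $\sigma\in P(I)_k$ and $\tau\in P(J)_l$. On $\Delta^k\times\Delta^l$, put

$$
\gamma_t(x,y)=\sigma(x,t)\circ_i\tau(y,t),
$$

and define $\gamma_t^*$ by the same formulas as $\sigma_t^*$. The chain $\sigma\circ_i\tau$ is the sum of the restrictions of $\gamma$ to the simplices of the shuffle triangulation, each with its orientation sign. Hence

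$$
\Phi(\sigma\circ_i\tau)(\alpha)=\Bigl[\int_{\Delta^k\times\Delta^l}\gamma_t^*\alpha\Bigr].
$$

By Fubini's theorem, with $\boxtimes$ denoting the external product of forms,

$$
\bigl(\Phi(\sigma)\circ_i\Phi(\tau)\bigr)(\alpha)=\Bigl[\int_{\Delta^k\times\Delta^l}(\sigma_t^*\boxtimes\tau_t^*)(\delta_i\alpha)\Bigr].
$$

Both integrands are multiplicative in $\alpha$ and have polynomially bounded coefficients. By (2), (5) and (6), they agree exactly on every generator except $\omega_{aj}$. On $\omega_{aj}$ they differ by $d\log(1+v)$. By Lemma 1, the coefficients of this form are uniformly $O(t^{-N})$ for every $N$. Multiplicativity gives the same bound on the difference for every $\alpha$. The two integrals therefore have the same class in $K$.

*Homology.* Consider the composite of chain maps

$$
C_*(D^\infty(I);K)\xrightarrow{\ \iota\ }C_*(P(I);K)\xrightarrow{\ \Phi\ }A^\vee(I)\longrightarrow B^\vee(I),
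$$

where the last arrow is restriction to $B(I)\subset A(I)$. The first and last arrows are quasi-isomorphisms. Since $\iota$ does not move the centres, the integrals in this composite do not depend on $t$. The composite is thus the map (4), with scalars extended from $\mathbb C$ to $K$. It is a quasi-isomorphism, and hence so is $\Phi$. ∎

This establishes (1). In particular, $C_*(D;K)$ is formal.

## 6. Descent to the rationals

**Lemma 4.** *Let $O$ be a dg operad over $\mathbb Q$ such that $H(O)(1)=\mathbb Q$ and each $H(O)(n)$ is finite-dimensional. If $O\otimes K$ is formal for some field $K\supset\mathbb Q$, then $O$ is formal.*

*Proof.* Let $M\to O$ be a minimal model, with generators $V$. Each $M(n)$ is finite-dimensional. Indeed, by induction its decomposable elements form a finite-dimensional subcomplex. The quotient is $V(n)$ with zero differential, which is finite-dimensional by the long exact sequence.

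Call an equivariant derivation of degree zero *Euler* if it commutes with $d$ and acts as multiplication by $k$ on $H_k$, for every $k$.

*Step 1: $M_K=M\otimes K$ has an Euler derivation.*

By formality and the uniqueness of minimal models, there is a quasi-isomorphism $f:M_K\to G$, where $G$ has zero differential. It is necessarily surjective, so its kernel is acyclic. Choose a contracting homotopy $c$ of the kernel, and average it to make it equivariant.

We construct, by induction on the arity of the generators, a derivation $\theta$ satisfying

$$
d\theta=\theta d,\qquad f(\theta x)=\deg(x)\,f(x).
$$

It suffices to ensure these identities on generators. Let $x$ be a generator of degree $k$. Since $dx$ is decomposable, $y=\theta(dx)-k\,dx$ is already defined. By induction $dy=0$ and $f(y)=-f(dx)=0$. Put

$$
\theta x=kx+c(y).
$$

Then $d\theta x=k\,dx+y=\theta dx$ and $f(\theta x)=kf(x)$, as required. Since $f$ is a quasi-isomorphism, $\theta$ is Euler.

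*Step 2: $M$ has an Euler derivation.*

Choose a $\mathbb Q$-linear map $\lambda:K\to\mathbb Q$ with $\lambda(1)=1$. The map $L=\mathrm{id}\otimes\lambda:M_K\to M$ commutes with $d$, with relabelling, and with composition on either side by elements of $M$. Hence $E=L\theta|_M$ is a derivation of $M$ that commutes with $d$.

If $x\in M$ is a cycle of degree $k$, then $\theta x=kx+dy$ for some $y\in M_K$. So $Ex=kx+d(Ly)$, and $E$ is Euler.

*Step 3: $M$ is formal.*

For $w\in\mathbb Z$, let $M^w(n)$ be the generalized eigenspace of $E$ in $M(n)$ for the eigenvalue $w$. As a complex, $M(n)$ is the direct sum of these spaces and a summand on which $E$ has no integer eigenvalue. Since $E$ is Euler, that summand is acyclic, and the homology of $M^w$ is $H_w(M)$, concentrated in degree $w$. The Leibniz rule gives $M^w\circ_iM^{w'}\subset M^{w+w'}$.

Let $T^w\subset M^w$ be the span of the cycles of degree $w$ and all elements of degree greater than $w$. Then $T=\bigoplus_wT^w$ is a dg suboperad, and $T\to M$ is a quasi-isomorphism.

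Define $T\to H(M)$ on $T^w$ by taking homology classes in degree $w$, and by zero in higher degrees. This is a quasi-isomorphism of complexes. It respects composition, because a composite has degree greater than its eigenvalue as soon as one of its factors does. We obtain quasi-isomorphisms of operads

$$
O\longleftarrow M\longleftarrow T\longrightarrow H(M)\cong H(O).\qquad∎
$$

**Proof of the Theorem.** The space $D(1)$ is contractible, and each $D(n)$ has finite-dimensional homology by (4). By (1), the operad $C_*(D;\mathbb Q)\otimes K$ is formal. By Lemma 4, $C_*(D;\mathbb Q)$ is quasi-isomorphic to its homology operad, which is $e_2$. Every operad of small squares $X$ is weakly equivalent to $D$, so the same holds for $C_*(X;\mathbb Q)$. ∎
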